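\documentclass[aps,prl,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Condensate fraction of inhomogeneous Bose gases at optimal Monte Carlo cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The condensate fraction $\lambda_0$ of an inhomogeneous Bose gas is the largest eigenvalue of an operator which a Monte Carlo calculation sees only through random configurations. We obtain it, together with the condensate orbital, from determinants of small matrices of wave-function ratios, with no grid, basis or iteration. For a non-fragmented condensate, accuracy $\varepsilon$ costs $O(\varepsilon^{-2})$ evaluations of the wave function, uniformly in the particle number, dimension, volume and external potential. With $n$ configurations the leading-order variance is at most $\lambda_0(1-\lambda_0)/n$, and we prove that this is optimal. For an arbitrary spectrum we bound $\lambda_0$ from both sides and obtain all occupation numbers at once. A path-integral version reaches the ground state without the bias of mixed estimators, at an explicit overhead.
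\end{abstract}

\maketitle

A Bose gas is condensed when its one-body density matrix (OBDM) has an eigenvalue $N_0$ comparable to the particle number $N$~\cite{PO}. In a uniform gas the corresponding orbital $\phi_0$ is fixed by symmetry, and at weak coupling it is approximated by the solution of the Gross-Pitaevskii equation (GPE). For a strongly interacting gas in an optical lattice or in disorder neither simplification is available, and $N_0$ and $\phi_0$ have to be found together.

Monte Carlo (MC) calculations usually tabulate the OBDM on a grid~\cite{DuBois} or project it on a basis~\cite{Tubman,PyQMC}. Astrakharchik and Krutitsky~\cite{AK} avoided the diagonalization by iterating the OBDM on the GPE orbital. They showed that exact iterates bound $N_0$ from below. Their procedure has no upper bound and no finite-sample error bound, and in diffusion MC even the lower bound is lost because the estimator is mixed. Replica estimators~\cite{Hastings} need no basis, but they give traces of powers of the density matrix. The second trace confines $N_0$ to an interval which does not shrink with statistics~\cite{Herdman}, and levels reconstructed from a few traces have a truncation error~\cite{Chung}. Sampling algorithms of numerical linear algebra do have dimension-free guarantees~\cite{FKV}, but they require row or column norms. Here these are marginal integrals of the squared wave function, which MC does not supply. Such norms were recently dispensed with for positive semidefinite matrices, at a cost linear in the dimension~\cite{BEMT}.

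In this Letter we give a procedure which uses only sampled configurations and ratios of amplitudes. We prove four statements. (A) It finds $N_0$ and $\phi_0$ with work linear in the number of configurations, and with the variance of a coin toss. (B) It finds all occupation numbers, with no assumption on the spectrum. (C) It encloses $N_0$ from both sides, again with no such assumption. (D) The number of configurations in (A) and (C) is optimal, and so is the variance in (A). We then extend (A) and (B) to path integrals.

Write $x={\bf r}_1$ and $y=({\bf r}_2,\dots,{\bf r}_N)$, and let $\rho$ be the OBDM divided by $N$. Its eigenvalue problem is
\begin{equation}
\rho\phi_j=\lambda_j\phi_j\;,\qquad
\lambda_j=N_j/N\;,\qquad
\lambda_0\ge\lambda_1\ge\dots\ge0\;,\qquad \sum_j\lambda_j=1\;.
\end{equation}
To cover path integrals at the same time, we allow $y$ to include auxiliary variables and assume that
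\begin{equation}
\rho(x,x')=\int\psi(x,y)\chi^*(x',y)\,dy\;,\qquad
|\chi|\le|\psi|\;,\qquad
\kappa=\|\psi\|^2<\infty\;,
\label{representation}
\end{equation}
where $p=\psi\chi^*$ is a probability density. The basic case is $\chi=\psi$, a normalized many-body wave function, for which $\kappa=1$. It may be complex and may have nodes or hard cores. We assume that $p$ can be sampled and that $\psi$ can be evaluated up to a factor depending only on $y$.

The procedure works with blocks of configurations. For one block, draw an integer $M$ from the Poisson distribution with mean $m$, draw $M$ independent configurations $(x_a,y_a)$ from $p$, and form
\begin{equation}
\alpha_b(x)=\frac{\psi(x,y_b)}{\psi(x_b,y_b)}\;,\qquad
K_{ab}=\frac{\alpha_b(x_a)}{m}\;,\qquad
D(z)=\det(1-K/z)\;.
\label{block}
\end{equation}
If the iteration of Ref.~\cite{AK} is carried out on a fixed sample, each step is a multiplication by $K$. This matrix is not Hermitian, so the standard bounds for random kernel matrices~\cite{KG} do not apply. For the orbital we also take a normalized guess $g$, for instance the GPE solution, and form
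\begin{equation}
G(z;x)=\frac{D(z)}{z}\Big[g(x)+\frac1m\sum_{a,b}\alpha_b(x)\,[(z-K)^{-1}]_{ba}\,g(x_a)\Big]\;.
\label{orbital}
\end{equation}
Both $D$ and $G$ are polynomials in $1/z$. Let $\bar D$ and $\bar G$ be their averages over $B$ independent blocks. The total number of configurations, $M_{\rm tot}$, has mean $n=mB$. If $\zeta$ is the zero of $\bar D$ with the largest real part, our estimates are
\begin{equation}
\hat\lambda=\frac{n}{M_{\rm tot}}\,\zeta\;,\qquad \hat\phi(x)=\bar G(\zeta;x)\;.
\label{estimates}
\end{equation}
They require $O(nm)$ evaluations of $\psi$ and $O(nm^2)$ further operations on average.

The procedure works because $D$ and $G$ are unbiased estimators with small variance. Put $R=(z-\rho)^{-1}$, acting on the variable $x$, and
\begin{displaymath}
D_0(z)=\prod_j(1-\lambda_j/z)\;,\qquad G_0(z)=D_0(z)Rg\;.
\end{displaymath}
Let $d(z)$ be the distance from $z$ to the set $\{0,\lambda_0,\lambda_1,\dots\}$. In a complete eigenbasis of $\rho$ define $\gamma_j=\int|\langle\phi_j,\psi(\cdot,y)\rangle|^2dy$. These numbers sum to $\kappa$, and $\gamma_j=\lambda_j$ if $\chi=\psi$. The noise is controlled by
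\begin{equation}
\sigma(z)=\frac{\|R\psi\|^2}{m}=\frac1m\sum_j\frac{\gamma_j}{|z-\lambda_j|^2}\le\frac{\kappa}{m\,d(z)^2}\;.
\label{sigma}
\end{equation}
\emph{Wherever $d(z)>0$ and $\sigma(z)\le1/2$, we have $\E D=D_0$, $\E G=G_0$, and}
\begin{equation}
\E\Big|\frac{D}{D_0}-1\Big|^2\le2\sigma\;,\qquad
\E\Big\|\frac{G-G_0}{D_0}\Big\|^2\le6\sigma\|Rg\|^2\;.
\label{moments}
\end{equation}
The identity for the mean of a determinant of a Poisson sum of rank-one matrices is due to Derezi\'nski, Liang and Mahoney~\cite{DLM}, and averaging determinants over small blocks appears in Ref.~\cite{DM}. We use the differential operators of Ref.~\cite{MSS}, and the series below is a case of the Fock-space expansion of Poisson functionals~\cite{LP}. What is specific to $K$ is that the series can be bounded without reference to the size of the system.

To derive Eq.~(\ref{moments}), let $P$ project on finitely many eigenfunctions of $\rho$, including $\phi_0$. Replace $g$ by $Pg$, and replace $\psi$ by $P\psi$ in the numerator of $\alpha_b$. To a configuration $(x,y)$ associate the rank-one matrix
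\begin{displaymath}
\xi_{jk}=\frac{\langle\phi_j,\psi(\cdot,y)\rangle\,\phi_k(x)}{\psi(x,y)}\;.
\end{displaymath}
Equation~(\ref{representation}) gives $\E\xi=\Lambda={\rm diag}(\lambda_j)$. It also gives $p/|\psi|^2\le1$, so that $\E|\xi_{jk}|^2\le\gamma_j$. Let $T=m^{-1}\sum_a\xi^{(a)}$ be the sum over the block. The matrices $T$ and $K$ are products of the same two rectangular matrices in opposite orders. Hence, with $D_0$ also truncated,
\begin{displaymath}
\frac{D}{D_0}=\frac{\det(z-T)}{\det(z-\Lambda)}\;,\qquad
\frac{G}{D_0}=\frac{\adj(z-T)\,g}{\det(z-\Lambda)}\;.
\end{displaymath}

Let $f$ be a linear combination of minors of a matrix, and let $\partial_\xi$ be the derivative in the direction $\xi$. Since $\xi$ has rank one, $\partial_\xi^2f=0$, and Taylor's formula becomes
$f(z-T)=\prod_a(1-\partial_{\xi^{(a)}}/m)f(z)$.
For commuting operators $O_a$ attached to the points of a Poisson sample, $\E\prod_aO_a=\exp[m(\E O-1)]$. With $O=1-\partial_\xi/m$ the exponent is $-\partial_\Lambda$, so $\E f(z-T)=f(z-\Lambda)$. For $|f|^2$ we take the product of $O$ and its conjugate, each acting on its own factor. The exponent then consists of two shifts by $-\Lambda$ and the cross term $\E\,\partial_\xi\bar\partial_\xi/m$. Expanding the last one gives
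\begin{equation}
\E|f(z-T)|^2=\sum_{k\ge0}\frac{1}{k!\,m^k}\,
\E\big|\partial_{\xi^{(1)}}\cdots\partial_{\xi^{(k)}}f(z-\Lambda)\big|^2\;,
\label{series}
\end{equation}
with independent $\xi^{(i)}$. All operators here act on a finite-dimensional space of polynomials.

For $f=\det/\det(z-\Lambda)$, the matrix determinant lemma shows that the $k$-th derivative in Eq.~(\ref{series}) equals
\begin{displaymath}
\frac{\det[u(x_i,y_l)]_{i,l=1}^k}{\prod_l\psi(x_l,y_l)}\;,\qquad u=PR\psi\;.
\end{displaymath}
In its mean square the denominators cancel against the sampling density, because $p/|\psi|^2\le1$. What remains is the norm of a Slater determinant:
\begin{equation}
\int\big|\det[u(x_i,y_l)]\big|^2\prod_i dx_i
=k!\,\det\big[\langle u(\cdot,y_l),u(\cdot,y_{l'})\rangle\big]
\le k!\prod_l\|u(\cdot,y_l)\|^2\;,
\label{slater}
\end{equation}
by Hadamard's inequality. After integration over the $y_l$, the $k$-th term of Eq.~(\ref{series}) is at most $\sigma^k$. The sum over $k\ge1$ is at most $2\sigma$.

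The value of $G/D_0$ at a point $x_0$ is one more rank-one derivative of the same determinant. It adds a row $x_0$ and a column $PRg$ to Eq.~(\ref{slater}). Integrating over $x_0$ as well bounds the $k$-th term by $(k+1)\sigma^k\|Rg\|^2$, and the sum over $k\ge1$ by $6\sigma\|Rg\|^2$.

Finally let $P\to1$ along a sequence for which $P\psi\to\psi$ and $Pg\to g$ almost everywhere. Then $D$ and $G$ converge almost surely, locally uniformly in $z\ne0$. Fatou's lemma preserves the inequalities, and the uniform bound on second moments preserves the means. This establishes Eq.~(\ref{moments}).

Next we pass from the determinant to its zeros, following the idea of Ref.~\cite{BCG} that second moments of a characteristic polynomial can locate eigenvalues. Let
\begin{displaymath}
h=\bar D/D_0-1\;,\qquad \eta(r)=\sup_{d(z)\ge r}|h(z)|\;.
\end{displaymath}
\emph{If $m\ge8\kappa/r^2$, then}
\begin{equation}
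\E\,\eta(r)^2\le\frac{62\,\kappa}{n r^2}\;.
\label{uniform}
\end{equation}
Indeed, $h$ is analytic where $d>0$ and vanishes at infinity, so the supremum is attained at a point with $d=r$. The disc of radius $r/2$ around that point lies in $\Omega=\{d\ge r/2,\ |{\rm Im}\,z|\le3r/2\}$. The mean-value inequality gives $\eta^2\le4(\pi r^2)^{-1}\int_\Omega|h|^2d^2z$. On $\Omega$ we have $\sigma\le1/2$, hence $\E|h|^2\le2\sigma/B$. Moreover,
\begin{displaymath}
\int_\Omega\frac{d^2z}{|z-\lambda_j|^2}\le3r\int_{-\infty}^{\infty}\frac{dt}{\max(t^2,r^2/4)}=24\;.
\end{displaymath}
Summing with the weights $\gamma_j$ gives Eq.~(\ref{uniform}), since $192/\pi<62$.

We now consider a non-fragmented condensate. Let $0<\Delta\le\lambda_0-\lambda_1$. If $\lambda_0>1/2$, one can always take $\Delta=2\lambda_0-1$. Below, $C$ denotes absolute constants and $0<\delta<1/4$.

\emph{(A) Let $m\ge128\kappa/\Delta^2$ and $n\ge4096\kappa/(\delta\Delta^2)$. With probability at least $1-4\delta$,}
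\begin{equation}
|\zeta-\lambda_0|\le32\sqrt{\frac{\kappa}{\delta n}}\;,\qquad
\sin\angle(\hat\phi,\phi_0)\le\frac{C}{\Delta\,|\langle\phi_0,g\rangle|}\sqrt{\frac{\kappa}{\delta n}}\;,
\label{errors}
\end{equation}
\begin{equation}
\big|\hat\lambda-\bar\xi\,\big|\le\frac{C\kappa}{\delta\,\Delta\sqrt{mn}}\;.
\label{coin}
\end{equation}
\emph{Here $\bar\xi$ is the average of $\xi_{00}$ over all configurations. The variable $\xi_{00}$ has mean $\lambda_0$ and variance at most $\gamma_0-\lambda_0^2$, which is $\lambda_0(1-\lambda_0)$ if $\chi=\psi$.}

To see this, put $\eta=\eta(\Delta/4)$. By Eq.~(\ref{uniform}) and Markov's inequality, with probability at least $1-\delta$,
\begin{displaymath}
\eta\le\frac{32}{\Delta}\sqrt{\frac{\kappa}{\delta n}}\le\frac12\;.
\end{displaymath}
Then $\bar D$ has no zeros where $d\ge\Delta/4$. By Rouch\'e's theorem it has exactly one zero in the disc $|z-\lambda_0|<\Delta/4$. All other zeros lie further to the left, so this zero is $\zeta$. On the circle $\Gamma=\{|z-\lambda_0|=\Delta/2\}$ the argument principle and an integration by parts give
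\begin{equation}
\zeta-\lambda_0=-\frac{1}{2\pi i}\oint_\Gamma\ln(1+h)\,dz\;.
\label{contour}
\end{equation}
As $|\ln(1+h)|\le2\eta$, we get $|\zeta-\lambda_0|\le\Delta\eta$, which is the first bound in Eq.~(\ref{errors}).

For the orbital, write $D_0=(z-\lambda_0)Q(z)$, where $Q$ is analytic and nonzero for $|z-\lambda_0|<\Delta$. With $g_\perp$ the part of $g$ orthogonal to $\phi_0$,
\begin{displaymath}
G_0/Q=\langle\phi_0,g\rangle\phi_0+(z-\lambda_0)Rg_\perp\;.
\end{displaymath}
At $z=\zeta$ the last term has norm at most $4\eta/3$. On $\Gamma$ we have $\sigma\le4\kappa/(m\Delta^2)$ and $\|Rg\|\le2/\Delta$, so Eq.~(\ref{moments}) gives $\E\|(\bar G-G_0)/Q\|^2\le24\kappa/(n\Delta^2)$. By Cauchy's formula, the norm of $(\bar G-G_0)/Q$ at $\zeta$ is at most twice its average on $\Gamma$. Markov's inequality now shows that, outside a further event of probability $\delta$, the function $\hat\phi/Q(\zeta)$ is within $C\Delta^{-1}\sqrt{\kappa/(\delta n)}$ of $\langle\phi_0,g\rangle\phi_0$. This is the second bound.

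For Eq.~(\ref{coin}), return to the truncated problem and let $\bar T$ be the average of $T$ over the blocks. Split $h=h_1+h_2$ with $h_1=-\Tr[(z-\Lambda)^{-1}(\bar T-\Lambda)]$. Subtracting the constant and linear parts of $f$ removes the terms $k=0,1$ from Eq.~(\ref{series}), so $\E|h_2|^2\le2\sigma^2/B$. The residue of $h_1$ at $\lambda_0$ is $\lambda_0-\bar T_{00}$, and $\bar T_{00}=M_{\rm tot}\bar\xi/n$ does not depend on $P$. Therefore
\begin{displaymath}
\E\Big|\frac{1}{2\pi i}\oint_\Gamma h\,dz+\bar T_{00}-\lambda_0\Big|^2\le\frac{8\kappa^2}{\Delta^2mn}\;,
\end{displaymath}
and by Fatou's lemma this remains true for $P\to1$. Replacing $\ln(1+h)$ by $h$ in Eq.~(\ref{contour}) costs at most $\Delta\eta^2/2\le512\kappa/(\delta\Delta n)$. Since $n\ge m$, we find $|\zeta-\bar T_{00}|\le C\kappa/(\delta\Delta\sqrt{mn})$ outside a third event of probability $\delta$. Lastly, $M_{\rm tot}\ge n/2$ except with probability $4/n\le\delta$. Multiplying by $n/M_{\rm tot}$ completes the proof of (A).

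The block size in (A) does not depend on the accuracy. An error $\varepsilon\le\Delta$ thus costs $O(\kappa^2\Delta^{-2}\varepsilon^{-2})$ evaluations at fixed confidence. When $m\Delta^2\gg\kappa^2$, the right-hand side of Eq.~(\ref{coin}) is negligible on the scale $n^{-1/2}$. The estimate then behaves as the plain average $\bar\xi$, which could be formed directly only if $\phi_0$ were known in advance. With a single block no guess is needed either. In that case $\hat\phi\propto\sum_bc_b\alpha_b$, where $Kc=\zeta c$. This expression does not contain $g$, so Eq.~(\ref{errors}) applies to it with $g=\phi_0$.

For fragmented or uncondensed states we use a single block, $n=m$. Let $\hat\lambda_0\ge\hat\lambda_1\ge\dots$ be the positive real parts of the eigenvalues of $K$, continued by zeros.

\emph{(B) For $0<r\le1$, with probability at least $1-248\kappa/(mr^2)$,}
\begin{equation}
\sup_j|\hat\lambda_j-\lambda_j|\le2rL\;,\qquad L=\ln(4M+4/r)\;.
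\label{spectrum}
\end{equation}
We may assume $mr^2>248\kappa$. By Eq.~(\ref{uniform}), $\eta(r)\le1/2$ with the stated probability. All eigenvalues $\mu$ of $K$ then lie in the strip $|{\rm Im}\,z|<r$. We count them with the Fermi function $F(z)=[1+e^{-(z-t)/r}]^{-1}$, where $t>rL$. Put
\begin{displaymath}
\hat\Sigma=\sum_\mu[F(\mu)-F(0)]\;,\qquad \Sigma=\sum_j[F(\lambda_j)-F(0)]\;.
\end{displaymath}
By the argument principle, $\hat\Sigma-\Sigma=-(2\pi i)^{-1}\oint F'\ln(1+h)\,dz$, taken along the two edges of the strip. On each edge $\int|F'||dz|\le\cos^{-2}(1/2)$, and $|\ln(1+h)|\le\ln2$. Hence $|\hat\Sigma-\Sigma|<0.3$.

In the strip $e^{-(z-t)/r}$ has positive real part. This implies $0<{\rm Re}\,F<1$. It also implies $|F|\le e^{-L}$ for ${\rm Re}\,z\le t-rL$, and $|1-F|\le e^{-L}$ for ${\rm Re}\,z\ge t+rL$. Let $\hat\nu(s)$ and $\nu(s)$ count the $\hat\lambda_j$ and the $\lambda_j$ exceeding $s$. Then
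\begin{eqnarray*}
\hat\nu(t+rL)-2Me^{-L}&\le&{\rm Re}\,\hat\Sigma\ \le\ \hat\nu(t-rL)+Me^{-L}\;,\\
\nu(t+rL)-2e^{-L}/r&\le&\Sigma\ \le\ \nu(t-rL)+e^{-L}/r\;.
\end{eqnarray*}
The second line uses $\sum_j\lambda_j=1$, which gives $\nu(t+rL)\le1/r$, and $F'\le e^{-L}/r$ on $[0,t-rL]$. In either comparison the error terms add up to less than $0.3+0.5$. The counts are integers, so $\hat\nu(s+2rL)\le\nu(s)$ and $\nu(s+2rL)\le\hat\nu(s)$ for all $s>0$. This yields Eq.~(\ref{spectrum}).

For the condensate fraction the logarithm can be removed. Define $\hat S(t)=\Tr[K(t-K)^{-2}]$, and let $t_*$ be the supremum of those $t>0$ for which $|\hat S(t)|\ge2/r^2$.

\emph{(C) Let $\chi=\psi$ and $0<r\le1$. For every wave function, with probability at least $1-C/(mr^2)$,}
\begin{equation}
t_*-r\le N_0/N<t_*\;.
\label{bracket}
\end{equation}
We may assume $mr^2\ge32$. The exact counterpart of $\hat S$ is $S(t)=\sum_j\lambda_j/(t-\lambda_j)^2$, and $\hat S-S=-(t\ell')'$ with $\ell=\ln(1+h)$. Take $t=\lambda_0+s$ with $s>0$. If $|h|\le1/300$ on the disc of radius $s/4$ around $t$, Cauchy's estimates for $\ell'$ and $\ell''$ give
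\begin{equation}
|\hat S(t)-S(t)|\le0.24\,t/s^2\;.
\label{cauchy}
\end{equation}
By Eq.~(\ref{uniform}) with $r/2$ in place of $r$, this holds for all $s\ge r$ except with probability $C/(mr^2)$. For such $s$ we have $S\le1/r^2$ and $t/s^2\le2/r^2$. Thus $|\hat S|<2/r^2$, and $t_*\le\lambda_0+r$.

For the other side, note that $S$ decreases from $\infty$ to $0$ on $(\lambda_0,\infty)$, and fix the point $t=\lambda_0+s$ at which $S=4/r^2$. On the disc of radius $s/2$ around it, $|z-\lambda_j|\ge(t-\lambda_j)/2$. Since $\gamma_j=\lambda_j$, this gives $\sigma\le4S/m=16/(mr^2)$. Equation~(\ref{moments}) and the mean-value inequality give $\E\sup|h|^2\le128/(mr^2)$ on the disc of radius $s/4$. So Eq.~(\ref{cauchy}) holds at this point too, except with probability $C/(mr^2)$.

It remains to check that $t/s^2=\lambda_0/s^2+1/s\le2S$. The first term is at most $S$, and so is the second if $s\le\lambda_0$. If $s>\lambda_0$, then $S\ge1/t^2$ gives $s>t/2\ge r/4$, and again $1/s\le S$. Consequently $|\hat S|>S/2=2/r^2$ at a point to the right of $\lambda_0$, and Eq.~(\ref{bracket}) follows.

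We now show that fewer configurations cannot suffice. Consider any algorithm which receives $n$ samples of $|\psi|^2$ and may evaluate the unnormalized $\psi$ at $q$ adaptively chosen points. The number $q$ is arbitrary but independent of the volume.

\emph{(D) Fix $N\ge2$, an interval $I\subset(1/2,1)$ and a bounded continuous loss function. The worst-case risk of the algorithm, over nonnegative $N$-boson wave functions with $\lambda_0\in I$, is at least the minimax risk of estimating the bias $\lambda\in I$ of a coin from $n$ tosses.}

On a lattice of $V$ sites choose at random two disjoint sets of $ka$ and $kb$ sites, with integers $a>b\ge1$ and $k=\lfloor\sqrt V\rfloor$. Let $\psi=1$ if all particles are in the first set or all are in the second, and $\psi=0$ otherwise. Then $\lambda_0=a^N/(a^N+b^N)$, and these values are dense in $(1/2,1)$.

Given $n$ tosses of a coin with this bias, we imitate the input of the algorithm. For each toss we choose $N$ new random sites as a configuration and mark them with the outcome. We answer an evaluation by $1$ if all its sites carry the same mark, and by $0$ otherwise. This can be coupled to the true experiment so that the two differ only if a site is sampled twice, or if an evaluation touches an unsampled site of the two sets. The probability of these events is at most
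\begin{displaymath}
(nN)^2/k+qNk(a+b)/V\;,
\end{displaymath}
which tends to zero as $V\to\infty$. The imitation does not use $a$ or $b$, so it turns the algorithm into an estimator for the coin. At fixed $n$ the risks of all such estimators are equicontinuous in the bias. It is therefore enough to compare the risks at finitely many admissible biases, and (D) follows on letting $V\to\infty$.

For a coin, accuracy $\varepsilon$ requires of order $\varepsilon^{-2}$ tosses, and the local asymptotic minimax variance is $\lambda(1-\lambda)/n$~\cite{vdV}. Hence the number of configurations in (C) is optimal. So is the order of the total work in (A) at fixed $\Delta$, and for $m\to\infty$ Eq.~(\ref{coin}) attains the optimal constant. As an illustration, Ref.~\cite{AK} reports $\lambda_0\approx0.99$ and $0.7$ in an optical lattice. For wave functions with these condensate fractions, the leading standard deviations are at most $0.10/\sqrt n$ and $0.46/\sqrt n$, however many lattice periods the system contains.

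In practice configurations come from a Markov chain, and independence is needed only within a block. Run independent walkers in equilibrium with a reversible chain of absolute spectral gap $\beta$. At every step draw a new $M$ and use the first $M$ walkers as a block. The joint chain has the same gap, so covariances between blocks $t$ steps apart are at most $(1-\beta)^t$ times the variance. Equations~(\ref{uniform}) and (\ref{errors}) then hold with $n$ replaced by $\beta n/2$, also in the condition on $n$.

Finally, we turn to ground states whose amplitudes cannot be evaluated. Let $\psi_T>0$ be a symmetric trial function with local energy $E_L=H\psi_T/\psi_T$, and set $\hbar=1$. We assume the usual importance-sampled Feynman-Kac formula~\cite{CC},
\begin{displaymath}
\Psi_\tau=e^{-\tau H}\psi_T=\psi_T\,\E_\omega W\;,\qquad
W=\exp\Big(-\int_0^\tau E_L\,dt\Big)\;,
\end{displaymath}
where the integral runs along the drift-diffusion path driven by the Brownian motion $\omega$. Include in $y$ two independent Brownian motions, with weights $W$ and $W'$. Put $Z=\|\Psi_\tau\|^2$ and $w(y)^2=\sup_xW'/W$, and define
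\begin{displaymath}
\psi=\frac{w\,\psi_TW}{\sqrt Z}\;,\qquad \chi=\frac{\psi_TW'}{w\sqrt Z}\;.
\end{displaymath}
Then $\chi\le\psi$, and averaging over the two Brownian motions shows that Eq.~(\ref{representation}) gives the OBDM of the normalized $\Psi_\tau$ exactly. The density $p=\psi_T^2WW'/Z$ is the one sampled in reptation MC~\cite{BM}. The unknown factors $w$ and $Z$ cancel in Eq.~(\ref{block}). An entry of $K$ is found by regrowing one half of path $b$ from the point $x_a$ with the same noise.

Let $A$ be the largest change of $\ln W$ when only the starting point $x$ is moved. Then
\begin{equation}
\kappa=\E_p\Big[\sup_{x'}\frac{W'(x',y)}{W'(x,y)}\,\frac{W(x,y)}{W(x',y)}\Big]\le e^{2A}\;.
\label{overhead}
\end{equation}
Whenever $A$ is finite, (A) and (B) thus apply to $\Psi_\tau$, with no mixed estimator and no extrapolation. The occupation fractions of $\Psi_\tau$ differ from those of the ground state by at most $e^{-\tau E_g}\tan\theta$, where $E_g$ is the energy gap and $\theta$ is the angle between $\psi_T$ and the ground state. This follows from Weyl's inequality, because a partial trace does not increase the trace distance.

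If $\psi_T$ is a product of orbitals, moving $x$ changes the path of one particle only. Then $A\le\tau U$, where $U$ bounds the variation of $E_L$ with the position of a single particle. For example, take a pair potential $0\le V_{pp}\le v/N$ and the orbital $\phi$ solving the Hartree equation, i.e., the GPE with this potential. The terms of $E_L$ which depend on $x$ are $\sum_{j\ge2}V_{pp}(x-{\bf r}_j)-(N-1)(V_{pp}*\phi^2)(x)$. Hence $\kappa\le e^{4\tau v}$ for every $N$ and every external potential. In general $\kappa$ may grow with $N$. For hard spheres we have no bound on it, and there our results apply to wave functions which can be evaluated, such as Jastrow states.

In summary, the condensate fraction and orbital of an inhomogeneous gas follow from averaged determinants of wave-function ratios, with two-sided error bounds. For a given wave function with a non-fragmented condensate, the number of evaluations is independent of the system size and of optimal order, and the variance is asymptotically optimal. Without a gap in the occupation numbers, the number of configurations in (C) is still optimal, but we use $O(\varepsilon^{-4})$ evaluations and do not know whether this can be reduced. The results are analytical, the numerical constants have not been optimized, and the cost of sampling $p$ is not included. The proofs of (A)--(C) never use that $x$ is the position of one boson, so they also apply to two-body density matrices and to fermions.

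\end{document}
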